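\documentclass[a4paper,leqno]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\bd}{\operatorname{bd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\GG}{\mathbf{G}}

\title{Eulerian Digraphs in a Surface are Well-Quasi-Ordered:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
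We give a short, self-contained proof of a theorem of Cavallaro, Kawarabayashi and
Kreutzer: strong immersion well-quasi-orders the Eulerian digraphs of maximum degree
four that have an Eulerian embedding in a fixed surface. The only tools are Menger's
theorem, Higman's lemma and elementary surface topology. The main step finds, inside a
minimal bad sequence of rooted digraphs, another such sequence with more roots.
Repeating this step builds a copy of the first term of the sequence, one vertex at a
time. The same step gives a one-paragraph proof of their theorem on Eulerian digraphs
of bounded carving width.
\end{abstract}

\section{Introduction}

A reflexive and transitive relation $\preceq$ is a \emph{well-quasi-order} if every
infinite sequence $x_1,x_2,\ldots$ has two terms $x_i\preceq x_j$ with $i<j$. The
subject entered graph theory with Kruskal's theorem on trees \cite{Kru60}, which
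Nash-Williams \cite{NW63} reproved by considering a minimal counterexample. Robertson
and Seymour later established that graphs are well-quasi-ordered by minors \cite{GMXX}
and by weak immersion \cite{GMXXIII}.

Our digraphs are finite and may have loops and parallel edges. A \emph{path} is a
directed walk that has at least one edge and repeats no edge. A \emph{strong immersion}
of $H$ in $G$ maps the vertices of $H$ injectively to vertices of $G$, and each edge
$uv$ to a path from the image of $u$ to the image of $v$. The paths must be pairwise
edge-disjoint, and no image of a vertex may be an internal vertex of one of them. If
such a map exists we write $H\hookrightarrow G$.

\smallskip
\noindent\textit{Directed graphs.} This relation is not a well-quasi-order on all
digraphs, although it is one on tournaments \cite{CS11} and on digraphs without long
alternating paths \cite{LM20}. It also fails on planar \emph{Eulerian} digraphs, that
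is, those in which each vertex has equal in- and out-degree \cite{CKK25}. Johnson
\cite{Joh02} conjectured that it holds for Eulerian digraphs of bounded degree (see
\cite{CKK26}).

\subsection{Our contributions}

An embedding of an Eulerian digraph of maximum degree at most four is \emph{Eulerian}
if incoming and outgoing edges alternate around each vertex. We give a new proof of the
main theorem of Cavallaro, Kawarabayashi and Kreutzer.

\begin{theorem}[\cite{CKK25}]\label{thm:main}
For every surface $\Sigma$, orientable or not and with or without boundary, strong
immersion is a well-quasi-order on the Eulerian digraphs of maximum degree at most
four that have an Eulerian embedding in $\Sigma$.
\end{theorem}

The original proof first treats labelled digraphs of bounded carving width with routing
constraints, using linked decompositions and a lemma on trees from \cite{GGW02}. It
then has separate arguments for the disc, the cylinder and high representativity. These
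rely on a grid theorem for Eulerian digraphs and on results from \cite{GMVII,GMVIII}.
The proof below needs none of this. It has no width parameter, tree decomposition or
grid, and its well-quasi-ordering argument is the same for all surfaces.

The second main theorem of \cite{CKK25} is no longer an ingredient, but it drops out of
our main lemma.

\begin{theorem}[\cite{CKK25,CKK26}]\label{thm:width}
For every $k$, strong immersion is a well-quasi-order on the Eulerian digraphs of
carving width at most $k$.
\end{theorem}

\subsection{Related Work}

The bounded width part of \cite{CKK25} is developed further in \cite{CKK26}. We do not
reprove the versions with routing constraints given in these papers. Lunel and Maria
\cite{LM25} treat plane graphs under a finer order that preserves the embedding. They
use directed medial graphs, following \cite{MMS19}, together with linked carvings and
the grid theorem. We consider only abstract immersions.

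Several of our ideas are borrowed. The induction on surfaces with boundary, by cutting
along short curves, goes back to \cite{GMVIII} and was adapted to Eulerian embeddings
in \cite{CKK25}. From the latter we also take roots of degree one, the Eulerian form of
Menger's theorem, and the use of directed face boundaries to turn curves into paths.
Theorem~\ref{thm:routing} is a version, for curves, of the theorem in \cite{GMVII} that
terminals lying far apart can be linked. Its proof follows the classical plan of
cutting the surface down to a disc, and Claim~\ref{cl:short} is an instance of
Thomassen's three-path argument \cite{Tho90}. Lemma~\ref{lem:critical} is the argument
of Nash-Williams, combined with linkedness as in \cite{GMIV,GGW02}. The uncrossing in
Lemma~\ref{lem:cores} is of the kind used to construct linked decompositions
\cite{GGW02,BD02}, and its last part imitates the proof that the extreme sets of a cut
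function are laminar (see \cite{Nag07}). Our solid sets are a strict variant of the
familiar sets with well-linked boundary (see \cite{Rae02}). To our knowledge,
Lemma~\ref{lem:descent} and its use to construct an immersion are new.

\section{High level overview of the proof}

We work with \emph{pieces}: Eulerian digraphs with some loose ends, called roots, which
are drawn on the boundary of the surface. Suppose that $\Sigma$ is a simplest surface
on which pieces with a bounded number of roots are not well-quasi-ordered.

\paragraph{Critical families.} A minimal bad sequence gives what we call a critical
family. Lemma~\ref{lem:descent} says that, after choosing a vertex $v$ in each member,
we can find a new critical family whose members lie inside the old ones, avoid $v$, and
are better connected to the old roots than the number of those roots requires. This is
proved by uncrossing and involves no topology.

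\paragraph{Building the vertices.} Let $H$ be the first term of the sequence, so that
no later term contains $H$. Take a root of $H$ adjacent to a vertex $u$, and let $v$ be
the neighbour of the same root in a later term. We map $u$ to $v$ and push the boundary
past both. Lemma~\ref{lem:descent} then restores the situation, with $H$ one vertex
smaller. Eventually $H$ is just a set of disjoint arcs. The same move then pulls the
ends of these arcs far apart.

\paragraph{Routing the edges.} Almost all members of a critical family have no short
non-trivial curves, since cutting along such curves would simplify them. Hence the arcs
can be redrawn far from each other. The face boundaries along them contain
edge-disjoint paths, which complete a copy of $H$.

\section{Preliminaries}

\subsection{Well-Quasi-Ordering}

A sequence $x_1,x_2,\ldots$ is \emph{bad} if there are no $i<j$ with $x_i\preceq x_j$.
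Finite unions and finite products of well-quasi-ordered sets are well-quasi-ordered.
By Higman's lemma \cite{Hig52}, so are the finite sequences over a well-quasi-ordered
set, where one sequence is below another if it is termwise below a subsequence of it.

\subsection{Rooted Eulerian Digraphs}

\begin{definition}[Pieces]
A \emph{piece} is a digraph $X$ whose nodes are divided into \emph{roots}, which have
degree one, and \emph{vertices}, which have equal in- and out-degree, such that every
weak component contains a root. The set of vertices is $V(X)$. There are two
\emph{kinds} of roots: an \emph{in-root} is the tail of its edge, and an
\emph{out-root} is the head. An edge between two roots is a \emph{chord}.
\end{definition}

The roots of a piece are numbered. For pieces, $H\hookrightarrow X$ means that they
have equally many roots and that some strong immersion maps the $i$th root to the $i$th
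root for all $i$.

\begin{definition}[Good families]
A family of pieces is \emph{good} if its members have a bounded number of roots and it
is well-quasi-ordered by $\hookrightarrow$.
\end{definition}

Goodness does not depend on the numberings, because only finitely many permutations are
involved. Pieces with one vertex and a bounded number of roots form a good family,
since they differ only in the number of loops and in finitely many root patterns.

To \emph{join} an out-root to an in-root, delete both and merge their edges into one.

\begin{observation}\label{obs:join}
Suppose that each piece in a family $\XX$ arises by joining roots in the disjoint union
of a bounded number of members of a good family. Then $\XX$ is good.
\end{observation}
\begin{proof}
There are finitely many patterns of joining, so we may fix one. The tuples of
constituents are well-quasi-ordered. Strong immersions between corresponding
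constituents combine to a strong immersion, by concatenating paths at the joined roots.
\end{proof}

For a connected Eulerian digraph $G$ with an edge, let $G^\circ$ be a piece with two
roots obtained by cutting one edge in the middle. Then
$G_1^\circ\hookrightarrow G_2^\circ$ implies $G_1\hookrightarrow G_2$. Applying
Higman's lemma to the lists of components gives the following.

\begin{observation}\label{obs:reduce}
Let $\mathcal{G}$ be a class of Eulerian digraphs that is closed under taking
components. If the pieces $G^\circ$, for the connected $G\in\mathcal{G}$ with an edge,
form a good family, then $\mathcal{G}$ is well-quasi-ordered by strong immersion.
\end{observation}

\subsection{Induced Cuts}

Let $X$ be a piece and $S\subseteq V(X)$. We write $\delta(S)$ for the number of edges
with exactly one end in $S$. Half of them enter $S$, so $\delta(S)$ is even, and it is
positive unless $S$ is empty. The piece $X[S]$ consists of $S$ and the edges with an
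end in $S$, where each end outside $S$ is replaced by a new root. It has $\delta(S)$
roots and no chords, and subsets of $S$ have the same value of $\delta$ in $X[S]$ as in
$X$. If $X$ has no chords, it arises from $X[S]$ and $X[V(X)\setminus S]$ by joining
roots. Like every cut function, $\delta$ satisfies
\begin{align}
\delta(S\cap T)+\delta(S\cup T)&\le\delta(S)+\delta(T),\label{eq:sub}\\
\delta(S\setminus T)+\delta(T\setminus S)&\le\delta(S)+\delta(T).\label{eq:pos}
\end{align}

\begin{lemma}\label{lem:menger}
Let $X$ be a piece with $m$ roots and no chords. Let $B\subseteq V(X)$, and suppose
that $\delta(Z)\ge m$ whenever $B\subseteq Z\subseteq V(X)$. Then there are
edge-disjoint paths, one from each in-root to $B$ and one from $B$ to each out-root,
that repeat no vertex and have no internal vertex in $B$.
\end{lemma}
\begin{proof}
Identify the roots to a node $s$, and identify $B$ to a node $t$. The result is
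Eulerian, so each cut between $s$ and $t$ has at least $m/2$ edges in each direction.
Menger's theorem gives $m/2$ edge-disjoint paths from $s$ to $t$. After their edges are
deleted, $t$ has $m/2$ more outgoing than incoming edges, $s$ has the opposite excess,
and all other nodes are balanced. This yields $m/2$ edge-disjoint paths from $t$ to
$s$.
\end{proof}

\section{The general framework}

This section uses no embeddings and no bound on the degrees. Its main result is
Lemma~\ref{lem:descent}.

\subsection{Linked and Solid Sets}

\begin{definition}
Let $X$ be a piece and $B\subseteq C\subseteq V(X)$.
\begin{itemize}
\item $B$ is \emph{linked in $C$} if $\delta(Z)\ge\delta(B)$ whenever
  $B\subseteq Z\subseteq C$. It is \emph{linked} if it is linked in $V(X)$.
\item $B$ is \emph{solid} if it is non-empty and every partition of $B$ into two
  non-empty sets has a part $S$ with $\delta(S)>\delta(B)$. The piece $X$ is
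  \emph{solid} if it has no chords and $V(X)$ is solid.
\item $B$ is a \emph{core} if it is linked and solid.
\item A \emph{hull} of $B$ is a set $Z$ with $B\subseteq Z\subseteq V(X)$ that
  minimises $\delta(Z)$ and, subject to this, is minimal under inclusion.
\end{itemize}
\end{definition}

Hulls are linked, and solid sets induce connected subgraphs. If $B$ is linked, then
every component of $X-B$ contains a root, since adding a component without roots to $B$
would decrease $\delta$.

\begin{lemma}\label{lem:cores}
The following hold in every piece.
\begin{enumerate}[(i)]
\item If $B$ is linked in $C$ and $C$ is linked, then $B$ is linked.
\item Every hull of a solid set is a core.
\item Any two cores are disjoint or nested.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $Z\supseteq B$, inequality \eqref{eq:sub} gives
$\delta(Z)\ge\delta(Z\cap C)+\delta(Z\cup C)-\delta(C)\ge\delta(B)$.

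(ii) Let $Z$ be a hull of a solid set $B$. Suppose that $Z$ is partitioned into
non-empty sets $Z_1,Z_2$ with $\delta(Z_1),\delta(Z_2)\le\delta(Z)$. By minimality,
neither contains $B$. As $B$ is solid, we may assume $\delta(B\cap Z_1)>\delta(B)$. Now
\eqref{eq:sub} gives $\delta(B\cup Z_1)<\delta(Z_1)\le\delta(Z)$, contrary to the
choice of $Z$.

(iii) Suppose that cores $A$ and $Z$ meet and neither contains the other. Both are
linked, so $\delta(A\cup Z)\ge\max\{\delta(A),\delta(Z)\}$. By \eqref{eq:sub},
$\delta(A\cap Z)\le\min\{\delta(A),\delta(Z)\}$. Both are solid, so
$\delta(A\setminus Z)>\delta(A)$ and $\delta(Z\setminus A)>\delta(Z)$. This contradicts
\eqref{eq:pos}.
\end{proof}

\subsection{Critical Families}

\begin{definition}[Critical families]
An infinite family $\XX$ of solid pieces, all with the same number of roots, is
\emph{critical} if
\begin{enumerate}[(C1)]
\item no infinite subfamily of $\XX$ is good, and
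\item the pieces $X[B]$, where $X\in\XX$ and $B\subsetneq V(X)$ is linked, form a good
  family.
\end{enumerate}
\end{definition}

Every infinite subfamily of a critical family is critical. We shall often use (C1) to
discard a good subfamily, as it must be finite.

\begin{lemma}\label{lem:critical}
Let $\YY$ be a family of pieces with a bounded number of roots that is not good. Then
there is a critical family all of whose members have the form $Y[B]$, with $Y\in\YY$
and $B$ linked in $V(Y)$.
\end{lemma}
\begin{proof}
Let $\YY^*$ consist of all such pieces $Y[B]$, with all numberings. Their number of
roots is bounded. Each $Y$ is $Y[V(Y)]$ together with a bounded number of chords, so
$\YY^*$ is not good. By Lemma~\ref{lem:cores}(i), if $X\in\YY^*$ and $B$ is linked in
$V(X)$, then $X[B]\in\YY^*$. Let $m$ be least such that $\YY^*$ contains a bad sequence
of pieces with $m$ roots. Choose such a sequence $X_1,X_2,\ldots$ so that each $X_i$
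has as few vertices as possible, given its predecessors. It satisfies (C1).

For (C2), consider the pieces $X_i[B]$ with $B\subsetneq V(X_i)$ linked. They have at
most $m$ roots, and those with fewer form a good family by the choice of $m$. Those
with $m$ roots can be numbered so that $X_i[B]\hookrightarrow X_i$, by
Lemma~\ref{lem:menger}. Suppose that they contain a bad sequence $W_1,W_2,\ldots$,
where $W_j$ comes from $X_{i(j)}$. After deleting initial terms, $i(1)\le i(j)$ for all
$j$. Then $X_1,\ldots,X_{i(1)-1},W_1,W_2,\ldots$ is bad, contrary to the choice of
$X_{i(1)}$.

It remains to discard the terms that are not solid. For such a term, with vertex set
$V$, partition $V$ into non-empty sets $S,T$ with $\delta(S),\delta(T)\le m$ and with
$\delta(S)+\delta(T)$ minimum. Suppose that $S$ is not linked, and let $Z$ be a hull of
$S$. Then $\delta(Z)<\delta(S)\le m$, so $Z\ne V$. Since $T\setminus Z=V\setminus Z$
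and $Z\setminus T=S$, inequality \eqref{eq:pos} gives $\delta(V\setminus Z)<\delta(T)$.
Thus $Z,V\setminus Z$ is a better partition, which is impossible. So $S$ is linked, and
likewise $T$. By (C2) and Observation~\ref{obs:join}, the terms that are not solid form
a good family. Hence there are only finitely many.
\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
Let $\XX$ be a critical family of pieces with $m$ roots. For each $X\in\XX$ let $v_X$
be a vertex of $X$, and suppose that the numbers $\delta(\{v_X\})$ are bounded. Then
there is a critical family all of whose members have the form $X[B]$, where $X\in\XX$,
$v_X\notin B$, and
\begin{enumerate}[(a)]
\item $\delta(Z)>m$ whenever $B\subseteq Z\subsetneq V(X)$;
\item if $v_X$ is adjacent to a root, then every component of $X-B$ contains a root.
\end{enumerate}
\end{lemma}
\begin{proof}
For $X\in\XX$ write $V=V(X)$ and $v=v_X$. Let $A$ be maximal among the cores that
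contain $v$ and differ from $V$. If there is no such core, let $A=\{v\}$. By (C2) the
pieces $X[A]$ form a good family. The pieces $X[V\setminus A]$ have at most
$m+\delta(A)$ roots, and by Observation~\ref{obs:join} they do not form a good family.
Lemma~\ref{lem:critical} therefore gives a critical family of pieces $X[B]$ with $B$
linked in $V\setminus A$. Those for which $B$ is also linked in $V$ form a good family,
by (C2) for $\XX$, and we discard them.

Consider a remaining member $X[B]$, and let $Z$ be a hull of $B$ in $X$. Since $B$ is
solid, $Z$ is a core. We have $\delta(Z)<\delta(B)$, and $B$ is linked in
$V\setminus A$, so $Z$ meets $A$. Suppose that $Z\ne V$. Then $A$ is a core, as
otherwise $A=\{v\}$ and $Z$ would have been a candidate for $A$. By
Lemma~\ref{lem:cores}(iii), $A$ and $Z$ are nested. As $Z$ contains $B$, this means
$A\subsetneq Z$, contrary to the choice of $A$. So $V$ is a hull of $B$, which is (a).

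For (b), the set $A$ is connected and adjacent to a root. A component of $X-B$ without
roots would therefore avoid $A$. Adding it to $B$ would decrease $\delta$, although $B$
is linked in $V\setminus A$.
\end{proof}

\section{The bounded width case}

This section is not needed for Theorem~\ref{thm:main}. A digraph has \emph{carving
width} at most $k$ if its vertices are the leaves of a tree of maximum degree at most
three in which every edge displays a cut with at most $k$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $k\ge1$, and suppose that the pieces $G^\circ$ of Observation~\ref{obs:reduce} do
not form a good family. Their vertices satisfy $\delta(\{v\})\le k+2$. By
Lemma~\ref{lem:critical} and repeated use of Lemma~\ref{lem:descent}, which increases
the number of roots, some $G^\circ$ has a solid set $B$ with $\delta(B)>3k+2$. Give
each $v\in B$ as weight the number of edges between $v$ and nodes outside $B$. The
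weights are at most $k+2$ and sum to $\delta(B)$. Each edge of the tree splits $B$ into
two parts with at most $k$ edges between them. One part has weight less than $k$, for
otherwise both would be non-empty with $\delta\le\delta(B)$. Direct each edge of the
tree away from such a part, and take a sink. If it is an inner node, then
$\delta(B)<3k$. If it is a leaf, then $\delta(B)<2k+2$. Both are contradictions.
\end{proof}

\begin{remark}
The proof is unchanged if the vertices carry labels from a well-quasi-order and
immersions may not decrease labels. One only needs that labelled pieces with one vertex
and a bounded number of roots still form a good family.
\end{remark}

\section{Embeddings of rooted Eulerian digraphs}\label{sec:embed}

Surfaces are compact and connected, and from now on have non-empty boundary
$\bd(\Sigma)$. The components of the boundary are the \emph{cuffs}. All curves and
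embeddings are piecewise linear. A \emph{drawing} of a piece in $\Sigma$ is an
embedding that meets $\bd(\Sigma)$ exactly in the roots, such that every vertex has
degree two or four and its incoming and outgoing edges alternate. Let $\GG(\Sigma,k)$
be the family of pieces with at most $k$ roots that have a drawing in $\Sigma$. The
rest of the paper proves the following.

\begin{theorem}\label{thm:rooted}
For every surface $\Sigma$ with non-empty boundary and every $k$, the family
$\GG(\Sigma,k)$ is good.
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, let $G$ be connected with an Eulerian
embedding in the given surface. Cap all cuffs and remove a small open disc around a
point of an edge. This gives a drawing of $G^\circ$ in a fixed surface, and
Observation~\ref{obs:reduce} applies.

\subsection{Cutting the Surface}

Let $X$ be drawn in $\Sigma$. A \emph{face} is a component of $\Sigma\setminus X$. It
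is \emph{internal} if it avoids $\bd(\Sigma)$. All \emph{curves} avoid the vertices,
have their ends off $X$, and meet the edges in finitely many crossings. The
\emph{length} $|\gamma|$ of a curve is its number of crossings. A curve may run along
$\bd(\Sigma)$, where it crosses $X$ at each root. The \emph{distance} between two
points off $X$ is the least length of a curve between them. Points on $X$ are ignored
when we measure distances between sets.

An \emph{arc} is a simple curve that meets $\bd(\Sigma)$ exactly in its two ends, and a
\emph{circle} is a simple closed curve that avoids $\bd(\Sigma)$. A \emph{cut-line} is
an arc or a circle. Cutting along a cut-line $\beta$ produces one surface or, if
$\beta$ separates, two \emph{sides}. It cuts $X$ into one or two drawn pieces with
$2|\beta|$ new roots in total, from which $X$ is recovered by joining. A side is
\emph{trivial} if it is a disc, or if $\beta$ is a circle and the side is an annulus.

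For a surface of Euler genus $g$ with $c$ cuffs, put $\mu=2g+c$. We call a surface
\emph{simpler} than another if its value of $\mu$ is smaller. Only finitely many
surfaces are simpler than a given one.

\begin{observation}\label{obs:simpler}
Cutting along a non-separating cut-line gives a simpler surface. A side of a separating
cut-line is simpler than $\Sigma$ unless the other side is trivial.
\end{observation}
\begin{proof}
The Euler characteristic is $2-g-c$. A non-separating circle preserves $g+c$ and
decreases $g$. A non-separating arc decreases $g+c$ and does not increase $g$. For two
sides we have $\mu_1+\mu_2=\mu+1$ in the case of an arc, and $\mu_1+\mu_2=\mu+2$ in the
case of a circle. The only surfaces with $\mu=1$ and $\mu=2$ are the disc and the
annulus, respectively.
\end{proof}

\begin{observation}\label{obs:push}
Let $X$ be drawn in $\Sigma$, let $B\subseteq V(X)$, and suppose that every component
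of $X-B$ contains a root. Then one can remove a collar of $\bd(\Sigma)$ so that what
remains of $X$ is a drawing of $X[B]$ together with some chords. In particular, $X[B]$
has a drawing in $\Sigma$.
\end{observation}
\begin{proof}
Take a spanning forest of $X-B$ with exactly one root in each tree. Remove a thin
neighbourhood of the union of this forest and $\bd(\Sigma)$.
\end{proof}

\subsection{Critical Families in a Surface}

The two lemmas of this subsection are proved under the induction hypothesis
\begin{equation}\label{eq:IH}
\text{$\GG(\Sigma',k)$ is good for every $\Sigma'$ simpler than $\Sigma$ and every $k$.}
\end{equation}

\begin{definition}[Tight drawings]
A drawn piece $X$ is \emph{$\ell$-tight} if every cut-line $\beta$ of length at most
$\ell$ has a trivial side that contains at most $|\beta|$ roots of $X$.
\end{definition}

\begin{lemma}\label{lem:tight}
Assume \eqref{eq:IH}, and let $\XX$ be a critical family of pieces drawn in $\Sigma$.
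For every $\ell$, all but finitely many members of $\XX$ are $\ell$-tight.
\end{lemma}
\begin{proof}
Let the members have $m$ roots. It suffices to show that those which are not
$\ell$-tight form a good family. Let $X$ be one of them, with vertex set $V$ and
offending cut-line $\beta$. If $\beta$ has no trivial side, then cutting along $\beta$
gives pieces with at most $m+2\ell$ roots on simpler surfaces. Such $X$ form a good
family, by \eqref{eq:IH} and Observation~\ref{obs:join}.

Now let $\beta$ have sides $\Sigma_1,\Sigma_2$, containing the vertex sets $S_1,S_2$,
and let $\Sigma_1$ be trivial. Then $\Sigma_1$ contains more than $|\beta|$ roots of
$X$, so $\delta(S_2)<m$. If $\Sigma_2$ were trivial too, then also $\delta(S_1)<m$.
Both sets would then be non-empty, and $X$ would not be solid. Hence $\Sigma_1$ is
simpler than $\Sigma$, by Observation~\ref{obs:simpler}.

Let $Z$ be a hull of $S_2$. It is linked, and $Z\ne V$ because $\delta(Z)<m$. So $X[Z]$
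belongs to the good family in (C2). By minimality, every component of the subgraph
induced by $Z$ meets $S_2$. Let $X_1$ be the piece cut out by $\Sigma_1$. Every vertex
of $Z\cap S_1$ is connected within $Z$ to $S_2$, and this connection crosses $\beta$.
Thus every component of $X_1-(V\setminus Z)$ contains a root of $X_1$. By
Observation~\ref{obs:push}, $X_1[V\setminus Z]$ has a drawing in $\Sigma_1$. It has at
most $\delta(V\setminus Z)+\ell\le 2m+\ell$ roots. Since $X$ arises from $X[Z]$ and
$X_1[V\setminus Z]$ by joining roots, such $X$ again form a good family.
\end{proof}

Let $H$ and $X$ be drawn in $\Sigma$. We say that $H$ \emph{fits} $X$ if each root of
$H$ lies at a root of $X$ of the same kind. If in addition some strong immersion of $H$
in $X$ fixes all roots of $H$, then $X$ \emph{contains} $H$. Note that $X$ may have
further roots.

Let $e$ be a root of $X$ whose neighbour $v$ is a vertex. Remove a thin neighbourhood
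of the closed edge between $e$ and $v$, and identify the remaining surface with
$\Sigma$. What is left of $X$ is a drawn piece $X^e$ with vertex set
$V(X)\setminus\{v\}$. The other roots stay in place, and $e$ is replaced by one or
three consecutive \emph{new roots}, according as $v$ has degree two or four. A single
new root has the same kind as $e$. Of three new roots, the outer two have the same kind
as $e$ and the middle one has the other kind, because the edges at $v$ alternate.

\begin{lemma}[Growth]\label{lem:growth}
Assume \eqref{eq:IH}. Let $\XX$ be a critical family of pieces drawn in $\Sigma$, each
with a specified root $e$. Then there is a critical family $\XX'$ of pieces drawn in
$\Sigma$ such that for each $X'\in\XX'$ some $X\in\XX$ has these properties:
\begin{enumerate}[(i)]
\item $X^e$ has three new roots, and $X^e$ fits $X'$;
\item every drawn piece that fits $X^e$ and is contained in $X'$ is contained in $X^e$.
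\end{enumerate}
\end{lemma}
\begin{proof}
Let the members of $\XX$ have $m$ roots. Apply Lemma~\ref{lem:descent}, taking the
neighbour $v$ of $e$ as $v_X$. Let $X'=X[B]$ be a member of the resulting family, and
put $V=V(X)$. By (a), $\delta(V\setminus\{v\})>m$. So $v$ has degree four, has no loop,
and is adjacent to no other root. Hence $X^e=X[V\setminus\{v\}]$, and this piece has
$m+2$ roots. By (a) and parity, $\delta(Z)\ge m+2$ whenever
$B\subseteq Z\subseteq V\setminus\{v\}$. Lemma~\ref{lem:menger} therefore gives
edge-disjoint paths between all roots of $X^e$ and $B$.

By (b), Observation~\ref{obs:push} applies to $X^e$ and $B$. It gives a surface
$\Sigma'\subseteq\Sigma$, the complement of a collar, in which $X^e$ appears as $X'$
together with some chords. By Lemma~\ref{lem:tight}, after discarding finitely many
$X'$, each of these drawings of $X'$ is $0$-tight. So each chord cuts off a disc of
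$\Sigma'$ that contains no root of $X'$, and hence no part of $X'$. Removing these
discs, slightly enlarged, we arrange that $X^e\cap\Sigma'=X'$.

Stop our paths at $\bd(\Sigma')$. They now run across the collar, and connect each root
of $X^e$ to a root of $X'$ of the same kind. At a vertex, a path uses an incoming and
an outgoing edge, and these are consecutive in the rotation. So the paths do not cross,
and can be perturbed to disjoint curves across the collar. Consequently some
homeomorphism $\Sigma'\to\Sigma$ maps the inner end of each path to its outer end. Use
it to draw $X'$ in $\Sigma$. Then (i) holds. For (ii), prolong an immersion in $X'$
along the paths, which have no internal vertex in $B$.
\end{proof}

\section{Routing for High Representativity}

This section concerns only curves. It does not use \eqref{eq:IH} or the directions of
the edges.

\begin{definition}[Taut sequences]
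A sequence $(X_n)$ of pieces drawn in $\Sigma$ is \emph{taut} if for every $\ell$ there
is an $\ell'$ such that, for all large $n$, every cut-line of length at most $\ell$ in
$X_n$ has a side that is a disc with at most $\ell'$ roots.
\end{definition}

Lengths and distances will refer to $X_n$. \emph{Bounded} means bounded independently
of $n$, and two sets are \emph{far apart} if their distance tends to infinity. We
ignore finitely many $n$ without comment. A shortest curve between two boundary points
can be taken to be an arc, so in a taut sequence
\begin{equation}\label{eq:boundary}
\text{boundary points at bounded distance are joined by a curve in $\bd(\Sigma)$ of
bounded length.}
\end{equation}

\begin{theorem}\label{thm:routing}
Let $(X_n)$ be a taut sequence in $\Sigma$. Let $M$ be a finite set of disjoint arcs
whose ends avoid every $X_n$ and are pairwise far apart. Then there is an $R$ such
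that, for infinitely many $n$, there are curves $\gamma_a$ $(a\in M)$, each with the
same ends as $a$, for which
\begin{enumerate}[(a)]
\item $\dist(\gamma_a,\gamma_b)\ge4$ whenever $a\ne b$;
\item every point of $\gamma_a$ at distance less than $4$ from $\bd(\Sigma)$ is within
  distance $R$ of an end of $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\mu(\Sigma)$. Let $P$ be the set of ends of the arcs in $M$.

\medskip\noindent\textit{The disc.} Fix a boundary point outside $P$. For $a\in M$, let
$I_a$ be the boundary interval between the ends of $a$ that avoids this point. Any two
of these intervals are disjoint or nested. Let $r_a$ be seven times the number of
$b\in M$ with $I_b\subseteq I_a$.

Let $a$ have ends $p,q$, and let $J$ be the other boundary interval between them. By
\eqref{eq:boundary},
\begin{equation}\label{eq:near}
\text{a point of $J$ at bounded distance from $I_a$ is at bounded distance along $J$
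from $p$ or $q$.}
\end{equation}
The length of $J$ tends to infinity, so a point $z$ that halves it is far from $I_a$.
Let $U$ be the set of faces at distance at most $r_a$ from $I_a$. Let $F$ be the
subgraph formed by the edges with a face of $U$ on exactly one side. Every vertex has
even degree in $F$. No root of $F$ lies in $I_a$. Each half of $J$ leads from $U$ to
the point $z$ outside $U$, and so contains an odd number of roots of $F$. As each
component of $F$ has an even number of roots, $F$ contains an undirected path from a
root $s$ between $p$ and $z$ to a root $t$ between $z$ and $q$.

Let $\gamma_a$ follow $J$ from $p$ to $s$, run closely alongside this path, and then
follow $J$ from $t$ to $q$. By \eqref{eq:near}, its two outer parts have bounded
length. The two faces at an edge of $F$ have distances $r_a$ and $r_a+1$ from $I_a$,
and vertices have degree at most four. So all points of the middle part have distance
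between $r_a-1$ and $r_a+2$ from $I_a$.

Property (b) is clear for the outer parts. If a boundary point is at distance less than
$4$ from the middle part, then it lies in $J$, since $r_a-1\ge6$. It is also at bounded
distance from $I_a$, so \eqref{eq:near} gives (b).

For (a), note that each $\gamma_b$ stays at bounded distance from $I_b$. By
\eqref{eq:boundary}, disjoint intervals $I_a,I_b$ are far apart, which settles that
case. Now let $I_b\subsetneq I_a$. By \eqref{eq:boundary} the ends of $a$ are far from
$I_b$, so the outer parts of $\gamma_a$ are far from $\gamma_b$. The outer parts of
$\gamma_b$ lie in $I_a$, so all of $\gamma_b$ is within distance $r_b+2$ of $I_a$. The
middle part of $\gamma_a$ has distance at least $r_a-1\ge r_b+6$ from $I_a$. This
proves (a).

\medskip\noindent\textit{Other surfaces.} If $\Sigma$ is not a disc, it has a
non-separating arc. Let $\lambda_n$ be the least length of a non-separating cut-line.
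By tautness, $\lambda_n\to\infty$. A cut-line is non-separating exactly when its class
in $H_1(\Sigma,\bd(\Sigma);\mathbb{Z}_2)$ is non-zero. A closed curve, or a curve with
both ends on $\bd(\Sigma)$, can be pushed into the interior and split at its
self-intersections into cut-lines. So if its class is non-zero, its length is at least
$\lambda_n$.

If, for some constant $C$ and infinitely many $n$, there is a non-separating arc of
length at most $\lambda_n+C$, keep only these $n$ and let $\alpha_n$ be such an arc.
Otherwise put $C=0$ and let $\alpha_n$ be a non-separating circle of length
$\lambda_n$. In the second case $\alpha_n$ is far from $\bd(\Sigma)$, because going
from the boundary to $\alpha_n$, around it and back gives a non-separating arc of
length at most $\lambda_n+2\dist(\alpha_n,\bd(\Sigma))$.

We may assume that $\alpha_n$ avoids $P$. By the classification of surfaces, there are
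only finitely many such cut-lines up to homeomorphisms of $\Sigma$ that fix $P$
pointwise. So we may pass to a subsequence and move each $X_n$ by such a homeomorphism,
to make all $\alpha_n$ equal to one cut-line $\alpha$. Perturb $M$ so that it meets
$\alpha$ in a finite set $Q$ of crossings. By sliding each $X_n$ along $\alpha$, we may
also assume that $X_n$ avoids $Q$ and that the length of each component of
$\alpha\setminus Q$ tends to infinity.

Let $\beta$ be a curve of bounded length with one end on $\alpha$ and the other on
$\alpha\cup\bd(\Sigma)$. If $\alpha$ is a circle, both ends lie on $\alpha$. The ends
of $\beta$ divide $\alpha$ into two \emph{parts}; if $\alpha$ is an arc containing both
ends, its two end segments together count as one part. Each part forms with $\beta$ a
closed curve or a curve with both ends on $\bd(\Sigma)$.

\begin{claim}\label{cl:short}
One of the two parts has length at most $|\beta|+C$.
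\end{claim}
\begin{claimproof}
The classes of the two curves just formed add up to the class of $\alpha$, so one of
them is non-zero. The corresponding part has length at least $\lambda_n-|\beta|$, and
$|\alpha|\le\lambda_n+C$.
\end{claimproof}

If the ends of $\beta$ were two points of $Q$, or a point of $Q$ and a boundary point,
then both parts would have unbounded length. So the points of $Q$ are far from each
other and from $\bd(\Sigma)$. Cut along $\alpha$ to obtain pieces $X_n'$ drawn in a
simpler surface $\Sigma'$.

\begin{claim}\label{cl:taut}
The sequence $(X'_n)$ is taut.
\end{claim}
\begin{claimproof}
Let $\beta$ be a cut-line of $\Sigma'$ of bounded length. If it is an arc, perturb its
ends so that, in $\Sigma$, they differ from each other and from the ends of $\alpha$.
If $\beta$ has an end on $\alpha$, let $\alpha_0$ be the part given by
Claim~\ref{cl:short}. Otherwise let $\alpha_0=\emptyset$. Then $\beta\cup\alpha_0$ is a
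cut-line of $\Sigma$ of bounded length, so one of its sides is a disc $\Delta$ with a
bounded number of roots.

Each component of $\alpha\setminus\alpha_0$ lies inside $\Delta$ or outside it. If
there is only one, it lies outside, as otherwise $\alpha\subseteq\Delta$ would have
class zero. If there are two, then $\beta\cup\alpha_0$ is a circle and both components
reach $\bd(\Sigma)$, so both lie outside. Hence $\Delta$ is a side of $\beta$ in
$\Sigma'$. There it has only $|\alpha_0|$ additional roots.
\end{claimproof}

Cutting turns $M$ into a set $M'$ of disjoint arcs in $\Sigma'$. Their ends are the
points of $P$ and two copies of each point of $Q$. Cutting does not decrease distances,
so ends that are distinct in $\Sigma$ are far apart in $\Sigma'$. An arc of bounded
length between the two copies of one point would give a circle in $\Sigma$ of bounded
length that crosses $\alpha$ exactly once. Such a circle does not bound a disc,
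contrary to tautness. Thus the induction hypothesis applies to $(X'_n)$ and $M'$, and
gives a number $R$ and curves in $\Sigma'$. For $a\in M$, let $\gamma_a$ be the
concatenation of the curves that correspond to the segments of $a$.

Suppose that a curve of length less than $4$ joins $\gamma_a$ to $\gamma_b$, where
$a\ne b$. By (a) in $\Sigma'$, it meets $\alpha$. So both its ends are at distance less
than $4$ from $\bd(\Sigma')$ in $\Sigma'$. By (b) in $\Sigma'$, they are within
distance $R$ of points of $P\cup Q$ on $a$ and on $b$, respectively. But these two
points are distinct, and hence far apart. This proves (a). Similarly, a point of
$\gamma_a$ at distance less than $4$ from $\bd(\Sigma)$ is within distance $R$ of a
point of $P\cup Q$ on $a$. That point is in $P$, since $Q$ is far from $\bd(\Sigma)$.
This proves (b).
\end{proof}

\section{The Induction}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
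We use induction on $\mu(\Sigma)$, so we may assume \eqref{eq:IH}, which is vacuous for
the disc. Suppose that $\GG(\Sigma,k)$ is not good. Call $(H,\XX)$ a
\emph{counterexample} if $H$ is a piece drawn in $\Sigma$ with a root on every cuff,
$\XX$ is a critical family of pieces drawn in $\Sigma$, and $H$ fits every member of
$\XX$ but is contained in none.

\begin{claim}
There is a counterexample.
\end{claim}
\begin{claimproof}
Lemma~\ref{lem:critical} and Observation~\ref{obs:push} give a critical family of
pieces drawn in $\Sigma$. If a member has no root on some cuff, we can cap that cuff
and obtain a simpler surface. By \eqref{eq:IH} we may discard such members. Up to
homeomorphism there are finitely many ways to place the roots and choose their kinds.
So we may assume that all members have the same roots, numbered in the same way. Take a
bad sequence in this family. Let $H$ be its first term and $\XX$ the rest.
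\end{claimproof}

\begin{claim}
There is a counterexample $(H,\XX)$ in which $H$ has no vertices.
\end{claim}
\begin{claimproof}
Take one with $|V(H)|$ minimum, and suppose that $H$ has a vertex. Then some root $e$
of $H$ is adjacent to a vertex $u$. Apply Lemma~\ref{lem:growth} to $\XX$ and $e$. Let
$X'\in\XX'$ come from $X\in\XX$, and let $v$ be the neighbour of $e$ in $X$. Move $X^e$
and $X'$ by a homeomorphism that fixes the other roots of $H$, so that the three new
roots of $X^e$ coincide in order with those of $H^e$. If $H^e$ has only one new root,
match it with an outer new root of $X^e$. The kinds agree, so $H^e$ fits $X^e$ and
$X'$. If $X'$ contained $H^e$, then so would $X^e$, and mapping $u$ to $v$ would show
that $X$ contains $H$. Hence $(H^e,\XX')$ is a counterexample with fewer vertices.
\end{claimproof}

Fix such an $H$. It consists of disjoint chords. Its roots divide $\bd(\Sigma)$ into
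open intervals, which we call \emph{gaps}.

\begin{claim}
For every $n$ there is a counterexample $(H,\XX_n)$ such that every member of $\XX_n$
has at least $n$ roots in every gap.
\end{claim}
\begin{claimproof}
Let $(H,\XX)$ be a counterexample, and let $e$ be an end of a gap $I$. Apply
Lemma~\ref{lem:growth} to $\XX$ and $e$. Move $X^e$ and $X'$ by a homeomorphism that
fixes the other roots of $H$, so that one outer new root of $X^e$ lies at $e$ and the
other two new roots lie in $I$. Then $H$ fits $X^e$ and $X'$. If $X'$ contained $H$,
then so would $X^e$. Extending the path at $e$ by the removed edge, so would $X$. Thus
$(H,\XX')$ is a counterexample. Compared with $X$, the piece $X'$ has more roots in $I$
and no fewer in any other gap. Repeat this $n$ times for each gap.
\end{claimproof}

By Lemma~\ref{lem:tight} we can choose an $n$-tight piece $X_n\in\XX_n$. Every cuff
carries more than $n$ roots of $X_n$. So the trivial side provided by tightness is
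always a disc, and $(X_n)$ is taut. Obtain a set $M$ of arcs from the chords of $H$ by
shifting their ends slightly along the boundary. After moving the $X_n$ by
homeomorphisms that fix the roots of $H$, we may assume that no end meets a further
root of any $X_n$ during this shift. A boundary curve between two ends of arcs in $M$
has length at least $n$, so by \eqref{eq:boundary} the ends are pairwise far apart.
Theorem~\ref{thm:routing} now gives a piece $X=X_n$ with $n\ge1$ and curves $\gamma_a$
at pairwise distance at least $4$.

\begin{claim}\label{cl:faces}
The edges of $X$ around any face form a single directed walk, which is closed if the
face is internal. Every edge not incident with a root lies on an internal face.
\end{claim}
\begin{claimproof}
By tightness, every cut-line within a face cuts off a disc without roots. This disc is
disjoint from $X$, since every component of $X$ has a root. So each face is simply
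connected and meets $\bd(\Sigma)$ in at most one interval. Hence it is bounded in $X$
by one walk, which is closed if the face is internal. The walk is directed because the
edges alternate at each vertex.

Suppose that an edge between vertices lies on no internal face. Then some arc of length
one crosses just this edge. By tightness, one side of this arc contains at most one
root. Let $S$ be the set of vertices on that side. Both $S$ and $V(X)\setminus S$
contain an end of the edge. As $\delta(S)$ is even, the side contains exactly one root.
Therefore $\delta(S)=2\le\delta(V(X))$ and $\delta(V(X)\setminus S)=\delta(V(X))$. This
is impossible, as $X$ is solid.
\end{claimproof}

Let $a\in M$ come from a chord with in-root $s$ and out-root $t$. Consecutive faces
along $\gamma_a$ share an edge. So by Claim~\ref{cl:faces}, the edges around these
faces form a connected subgraph, which contains $s$ and $t$. Take an undirected path
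from $s$ to $t$ in it. Its first edge leaves $s$ and its last edge enters $t$. Each
other edge lies on the closed directed walk around an internal face at distance at most
$1$ from $\gamma_a$. Along this walk we can get from either end of the edge to the
other. Hence there is a directed path from $s$ to $t$ all of whose edges lie on faces
at distance at most $1$ from $\gamma_a$.

If the paths obtained for distinct $a,b\in M$ shared an edge, we would have
$\dist(\gamma_a,\gamma_b)\le3$. So the paths are edge-disjoint, and $X$ contains $H$.
This contradiction proves Theorem~\ref{thm:rooted}, and with it
Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{GGW02}\small

\bibitem[BD02]{BD02} P.~Bellenbaum and R.~Diestel. Two short proofs concerning
tree-decompositions. \emph{Combin. Probab. Comput.} 11 (2002), 541--547.

\bibitem[CKK25]{CKK25} D.~Cavallaro, K.~Kawarabayashi and S.~Kreutzer.
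Well-quasi-ordering Eulerian digraphs embeddable in surfaces by strong immersion.
arXiv:2509.26260, 2025.

\bibitem[CKK26]{CKK26} D.~Cavallaro, K.~Kawarabayashi and S.~Kreutzer.
Well-quasi-ordering Eulerian digraphs: bounded carving width. arXiv:2605.07468, 2026.

\bibitem[CS11]{CS11} M.~Chudnovsky and P.~Seymour. A well-quasi-order for tournaments.
\emph{J. Combin. Theory Ser. B} 101 (2011), 47--53.

\bibitem[GGW02]{GGW02} J.~Geelen, A.~Gerards and G.~Whittle. Branch-width and
well-quasi-ordering in matroids and graphs. \emph{J. Combin. Theory Ser. B} 84 (2002),
270--290.

\bibitem[Hig52]{Hig52} G.~Higman. Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc.} (3) 2 (1952), 326--336.

\bibitem[Joh02]{Joh02} T.~Johnson. \emph{Eulerian Digraph Immersion}. PhD thesis,
Princeton University, 2002.

\bibitem[Kru60]{Kru60} J.~B.~Kruskal. Well-quasi-ordering, the tree theorem, and
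Vazsonyi's conjecture. \emph{Trans. Amer. Math. Soc.} 95 (1960), 210--225.

\bibitem[LM20]{LM20} C.-H.~Liu and I.~Muzi. Well-quasi-ordering digraphs with no long
alternating paths by the strong immersion relation. arXiv:2007.15822, 2020.

\bibitem[LM25]{LM25} C.~Lunel and C.~Maria. Well-quasi-orders on embedded planar
graphs. arXiv:2512.04074, 2025.

\bibitem[MMS19]{MMS19} C.~Medina, B.~Mohar and G.~Salazar. Well-quasi-order of plane
minors and an application to link diagrams. arXiv:1905.01830, 2019.

\bibitem[Nag07]{Nag07} H.~Nagamochi. A simple extreme subsets algorithm for submodular
and posi-modular set functions. Technical Report 2007-006, Kyoto University, 2007.

\bibitem[NW63]{NW63} C.~St.~J.~A.~Nash-Williams. On well-quasi-ordering finite trees.
\emph{Proc. Cambridge Philos. Soc.} 59 (1963), 833--835.

\bibitem[R\"ac02]{Rae02} H.~R\"acke. Minimizing congestion in general networks.
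\emph{Proc. 43rd FOCS} (2002), 43--52.

\bibitem[RS88]{GMVII} N.~Robertson and P.~Seymour. Graph minors. VII. Disjoint paths on
a surface. \emph{J. Combin. Theory Ser. B} 45 (1988), 212--254.

\bibitem[RS90a]{GMIV} N.~Robertson and P.~Seymour. Graph minors. IV. Tree-width and
well-quasi-ordering. \emph{J. Combin. Theory Ser. B} 48 (1990), 227--254.

\bibitem[RS90b]{GMVIII} N.~Robertson and P.~Seymour. Graph minors. VIII. A Kuratowski
theorem for general surfaces. \emph{J. Combin. Theory Ser. B} 48 (1990), 255--288.

\bibitem[RS04]{GMXX} N.~Robertson and P.~Seymour. Graph minors. XX. Wagner's
conjecture. \emph{J. Combin. Theory Ser. B} 92 (2004), 325--357.

\bibitem[RS10]{GMXXIII} N.~Robertson and P.~Seymour. Graph minors XXIII.
Nash-Williams' immersion conjecture. \emph{J. Combin. Theory Ser. B} 100 (2010),
181--205.

\bibitem[Tho90]{Tho90} C.~Thomassen. Embeddings of graphs with no short noncontractible
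cycles. \emph{J. Combin. Theory Ser. B} 48 (1990), 155--177.

\end{thebibliography}
\end{document}
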